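\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\msp}{\mathsf{p}}
\newcommand{\msq}{\mathsf{q}}
\newcommand{\mso}{\mathsf{o}}
\newcommand{\ratmap}{\dashrightarrow}

\title[Birigidity of $\mbQ$-Fano weighted complete intersections]{A short proof of birational birigidity for $21$ families of $\mbQ$-Fano $3$-fold weighted complete intersections}
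\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Okada proved that, in $21$ families of anticanonically embedded $\mbQ$-Fano $3$-fold weighted complete intersections of codimension $2$, a general member is birational to exactly two Mori fiber spaces. We give a shorter proof. The involutions centered at the non-quotient point all come from one vanishing argument on a rational curve, and curves of low degree are excluded without computing any resolution graph.
\end{abstract}

\maketitle

\section{Introduction}

Anticanonically embedded $\mbQ$-Fano $3$-fold weighted complete intersections of codimension $2$ form $85$ families, numbered as in \cite{IF}. See \cite{GO} for a survey of their birational geometry. We are concerned with the families indexed by
\[
\begin{split}
I_{cA/n}&=\{3,6,7,9,10,16,18,21,22,26,28,33,36,38,44,48,52,57,63\},\\
I_{cD/3}&=\{61,62\}.
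\end{split}
\]
Corti and Mella \cite{CM} showed that a general member of family No.~$3$ is birational to exactly one other Mori fiber space, a singular quartic. Put $I^*_{cA/n}=I_{cA/n}\setminus\{3\}$. For the other $20$ families the starting point is the following result of Okada.

\begin{Thm}[{\cite[Theorem 1.3]{O1}}]\label{thm:X}
For $i\in I^*_{cA/n}\cup I_{cD/3}$, a general member $X$ of family No.~$i$ is birational to a $\mbQ$-Fano weighted hypersurface $X'\not\cong X$, and every maximal extraction of $X$ initiates a Sarkisov link ending at $X$ or at $X'$.
\end{Thm}

This leaves open where the links starting from $X'$ may lead. That question is settled by the main theorem of \cite{O3}, which we prove again.

\begin{Thm}\label{thm:main}
For $i\in I_{cA/n}\cup I_{cD/3}$, a general member $X$ of family No.~$i$ is birationally birigid: up to isomorphism, exactly two Mori fiber spaces are birational to $X$, namely $X$ and a $\mbQ$-Fano $3$-fold weighted hypersurface $X'$.
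\end{Thm}

\begin{Cor}
Such an $X$ is irrational.
\end{Cor}

Like \cite{O3}, we use the method of maximal singularities, and we quote Theorem~\ref{thm:X}, the result of \cite{CM} for No.~$3$, and the results in Section~\ref{sec:quoted}. No statement of \cite{O2} or \cite{O3} is assumed. The proof is simpler in three places.
\begin{enumerate}
\item In \cite{O3}, involutions at the $cA/n$ point are obtained from auxiliary embeddings, Jacobian computations and explicit anticanonical models. Family No.~$33$ needs in addition the invisible involutions of Cheltsov and Park \cite{CP}. We treat all six families together by lifting sections from one rational curve (Section~\ref{sec:invcA}).
\item The longest part of \cite{O3} lists the curves of low degree family by family and resolves surfaces containing them. We show that a curve which survives a crude estimate is, with two easy exceptions, a fiber of a projection from the $cA/n$ point. One argument excludes all these fibers (Section~\ref{sec:curves}).
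\item One inequality excludes all the remaining extractions at singular points (Section~\ref{sec:exclsing}).
\end{enumerate}
Okada also gives explicit generality conditions. Theorem~\ref{thm:main} does not require them and we do not keep track of them, which accounts for part of the saving.

Several ideas are taken from earlier work. The standard equations and their symmetry are from \cite{O3}. The involutions of Section~\ref{sec:invq}, the arguments of Section~\ref{sec:nspt} and the use of test classes go back to \cite{CPR}. Lemmas \ref{lem:double}, \ref{lem:excl} and \ref{lem:plane} are variants of criteria in \cite{O2}, and Lemma~\ref{lem:test} is a variant of one in \cite{CPR,O3}. The extractions of minimal discrepancy in Section~\ref{sec:extr} were classified by Hayakawa \cite{Ha}. Lifting sections from a subvariety by a vanishing theorem is a standard device.

\section{Preliminaries}

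\subsection{Notation and convention}

The ground field is $\mbC$. A $\mbQ$-Fano variety is $\mbQ$-factorial and terminal of Picard number $1$. An \emph{extraction} is an extremal divisorial contraction in the Mori category; it is determined by its exceptional divisor. We write $\disc(E,W)$ for the discrepancy of a divisor $E$ over $W$. A \emph{form} is a weighted homogeneous polynomial, and it is \emph{linear} if its degree is $1$. The vertex at which only the coordinate $\xi$ is nonzero is $\msp_\xi$. Intersection numbers on normal surfaces are Mumford's.

We set $A=-K_{X'}$ and $\deg\Gamma=A\cdot\Gamma$. Let $\varphi\colon Y\to X'$ be an extraction centered at a point, with exceptional divisor $E$. We put
\[
B=-K_Y,\qquad \kappa=A^3-B^3>0,\qquad \nu(h)=\ord_E(h=0)/\disc(E,X').
\]
A form $h$ of degree $c$ with $\nu(h)\ge c$ lifts to a section of $cB$.

\subsection{Standard defining polynomials}\label{sec:std}

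Let $i\in I^*_{cA/n}$. Take $(n,a,b)$ from Table~\ref{tab:fam} and put $k=a+b+n$, $d=k+n$. The family consists of the varieties
\[
X_{k,d}\subset\mbP(1_x,n_y,a_z,b_t,(a+n)_u,(b+n)_v).
\]
In every case $a\le b$, $n\mid k$ and $\gcd(a,n)=1$.

\begin{Lem}
A general member $X$ is isomorphic to
\[
(vz+ut+f=uv-g=0),
\]
where $f,g\in\mbC[x,y,z,t]$ are general forms of degrees $k,d$.
\end{Lem}

\begin{proof}
Send a triple $(\sigma,f,g)$, where $\sigma$ is a graded coordinate change, to $\sigma^*(vz+ut+f,\,uv-g)$. The differential of this map at $(\mathrm{id},0,0)$ is
\[
(v\dot z+u\dot t+z\dot v+t\dot u+\dot f,\ \ v\dot u+u\dot v-\dot g).
\]
Choosing first $\dot u,\dot v,\dot g$ and then $\dot z,\dot t,\dot f$, we obtain every pair of forms of degrees $k,d$. So the map is dominant.
\end{proof}

The hypersurface $X'$ is
\[
(F=w^2zt+wf+g=0)\subset\mbP(1_x,n_y,a_z,b_t,n_w),\qquad A^3=\frac{d}{n^2ab}.
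\]

For No.~$61$ and No.~$62$, the weights of $x,y,z,t,u,v$ are $1,1,5,6,4,11$ and $1,3,4,5,6,9$ respectively, and the degrees are $12,15$. Both equations are linear in $v$. Take the coefficients of $v$ as the coordinates $y,u$, and absorb into $v$ the other multiples of $u$ in the second equation. Then
\[
X=(vy+f(x,y,z,t,u)=uv-g(x,y,z,t)=0)
\]
with $f,g$ general, and $X'$ is defined by $F=wf(x,y,z,t,wy)+g$. Here $n:=\deg w=3$ and $d:=15$.

In all cases we write $\msp=\msp_w$.

We call a family in $I^*_{cA/n}$ \emph{symmetric} if $b=a+n$ or $b=a+2n$. Then $F$ is quadratic in $t$. Its leading coefficient $P_2$ has degree $1$ in $w$ in the first case and is a nonzero constant in the second. Dividing the coefficient of $t$ by $P_2$ as polynomials in $w$, we get
\begin{equation}\label{eq:sym}
F=P_2\,t(t+\theta)+P_1t+P_0,\qquad P_j,\theta\in\mbC[x,y,z,w],
\end{equation}
where $P_1$ does not involve $w$ and $\deg_wP_0\le1$. In the first case $\deg_w\theta=1$, and in the second $P_1=0$. Hence the substitution $t\mapsto-t-\theta$ turns $F$ into another standard polynomial $\tilde F=F-P_1(2t+\theta)$. The map $F\mapsto\tilde F$ is a birational involution of the parameter space, so $\tilde F$ is also general.

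\subsection{Quoted results}\label{sec:quoted}

The first statement makes Theorem~\ref{thm:X} explicit.

\begin{Thm}[{\cite[Section 4.2]{O1}}]\label{thm:link}
The hypersurface $X'$ above is the one in Theorem~\ref{thm:X}. It is quasismooth outside $\msp$, and $\mcO_{X'}(A)=\mcO_{X'}(1)$. The weighted blowup at $\msp$ with $\wt(x,y,z,t)$ equal to
\[
\begin{array}{ll}
\frac1n(1,n,a+n,b)\ \text{ or }\ \frac1n(1,n,a,b+n) & (i\in I^*_{cA/n}),\\[1mm]
\frac13(1,4,5,6)\quad(i=61),\qquad \frac13(1,6,4,5) & (i=62)
\end{array}
\]
is an extraction which initiates a Sarkisov link to $X$.
\end{Thm}

The other singular points of $X'$ are terminal quotient points. They are found by restricting $F$ to the singular strata of the ambient space, and are listed in Table~\ref{tab:fam}.

\begin{Thm}[\cite{Km}]\label{thm:Km}
An extraction whose center contains a terminal point of type $\frac1r(1,c,r-c)$ is the weighted blowup of that point with these weights. In particular, $\kappa=1/(rc(r-c))$.
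\end{Thm}

\begin{Thm}[{\cite[Theorem 1.13]{K1}, \cite[Theorem 1.1]{K2}}]\label{thm:Kk}
Consider an extraction of discrepancy $\alpha/n$ centered at a point of index $n$.
\begin{enumerate}
\item Suppose that the point is of type $cA_m$ with $m\ge3$, or $cA/n$ with $n\ge2$. Then it can be written as $(x_1x_2+H(x_3,x_4)=0)/\mbZ_n(1,-1,\beta,0)$, with $\beta$ prime to $n$, so that a power of $x_3$ is among the terms of $H$ of lowest weight for $\wt(x_3,x_4)=(\alpha,n)$.
\item If the point is of type $cD/3$, then $\alpha=1$.
\end{enumerate}
\end{Thm}

\begin{Thm}[{\cite[Theorem 3.1, Corollary 3.4]{C2}, \cite[Theorem 5.3.2]{CPR}}]\label{thm:Co}
\hfill
\begin{enumerate}
\item Let $\mcM$ be a movable linear system on a $3$-fold $W$, and let a nonsingular point $\msq$ be a center of non-canonical singularities of $(W,\frac1\mu\mcM)$. Then $\mult_\msq(M_1\cdot M_2)>4\mu^2$ for general $M_1,M_2\in\mcM$, and $(S,\frac1\mu\mcM|_S)$ is not log canonical at $\msq$ for any nonsingular surface germ $S\ni\msq$.
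\item Let $L$ be a nonsingular curve and $\mcL$ a movable linear system on a nonsingular surface germ $(S,\msq)$. If $(S,\gamma L+\frac1\mu\mcL)$ is not log canonical and $0\le\gamma\le1$, then $(\mcL^2)_\msq>4(1-\gamma)\mu^2$.
\end{enumerate}
\end{Thm}

\subsection{Structure of the proof}

\begin{Def}
Let $\varphi\colon Y\to W$ be an extraction of a $\mbQ$-Fano $3$-fold, with exceptional divisor $E$. It is \emph{maximal} if there is a movable linear system $\mcM\sim_\mbQ-\mu K_W$ whose canonical threshold is less than $1/\mu$ and is computed by $E$. Its center is then a \emph{maximal center}, and the proper transform of $\mcM$ satisfies
\begin{equation}\label{eq:max}
\mcM_Y\sim_\mbQ-\mu K_Y-eE,\qquad e>0.
\end{equation}
We say that $\varphi$ is \emph{linked to} a $\mbQ$-Fano $3$-fold $W^+$ if there are an extraction $Y^+\to W^+$ and an isomorphism in codimension one $Y\ratmap Y^+$ such that $E$ is not contracted on $W^+$.
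\end{Def}

An extraction initiating a Sarkisov link to $W^+$ is linked to $W^+$. The variety $W^+$ is determined by $\varphi$, because $E$ and the divisor contracted on $W^+$ are the unique prime divisors on the two boundary rays of the effective cone of $Y$.

\begin{Thm}\label{thm:X'}
Every maximal extraction of $X'$ is linked to $X$ or to $X'$.
\end{Thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \cite{CM} we may assume $i\ne3$. Let $V\to T$ be a Mori fiber space birational to $X$. Fix a very ample complete linear system on $V$ as in the Sarkisov program \cite{C1}. Among all birational maps $W\ratmap V$ with $W\in\{X,X'\}$, choose one for which the transform $\mcM\sim_\mbQ-\mu K_W$ of this system has the least $\mu$. This is possible because the values of $\mu$ have bounded denominators.

If this map is not an isomorphism, the Noether--Fano inequality gives a maximal extraction for $\mcM$ \cite{C1}. By Theorems \ref{thm:X} and \ref{thm:X'}, it is linked to some $W^+\in\{X,X'\}$. Pushing \eqref{eq:max} forward to $W^+$ gives a smaller $\mu$, a contradiction.
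\end{proof}

It remains to prove Theorem~\ref{thm:X'}. The center $\msp$ is handled by Sections \ref{sec:extr} and \ref{sec:links} and Propositions \ref{prop:invcA} and \ref{prop:exclsing}. Quotient points are handled by Propositions \ref{prop:QI}, \ref{prop:EI} and \ref{prop:exclsing}. Nonsingular points and curves are excluded in Propositions \ref{prop:nspt} and \ref{prop:curves}.

\section{Divisorial extractions centered at the non-quotient point}\label{sec:extr}

\subsection{The $cA/n$ point}

Let $i\in I^*_{cA/n}$. Set $w=1$ and give $x,y,z,t$ their degrees as weights. Write
\[
F=zt+zP+tQ+h_1(x,y)=(z+Q)(t+P)+h_1-PQ,
\]
where $P,Q$ have weights at least $b+n$, $a+n$. The error $PQ$ has weight greater than $k$. Repeating this step, we obtain formal semi-invariant coordinates $x,y,z',t'$ with
\begin{equation}\label{eq:nf}
F=z't'+h(x,y),\qquad \wt(z'-z)\ge a+n,\qquad \wt(t'-t)\ge b+n.
\end{equation}
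The initial form of $h$ is $h_k=f(x,y,0,0)$. Up to a constant it is a product of $k/n\ge2$ distinct factors $y-cx^n$. Thus $\msp$ is of type $cA/n$, and for $n=1$ it is of type $cA_{k-1}$ with $k\ge4$.

The series $h(x,y)$ is the critical value of $F$ as a function of $(z,t)$. So it converges, and $z',t'$ are determined up to units as the two factors of $F-h$.

For $0<r<k$ with $r\equiv a\pmod n$, let $\varphi_r\colon Y_r\to X'$ be the weighted blowup with $\wt(x,y,z',t')=\frac1n(1,n,r,k-r)$. Its exceptional divisor
\[
E_r=(z't'+h_k=0)\subset\mbP(1,n,r,k-r)
\]
is quasismooth. Hence $Y_r$ is nonsingular along $E_r$ except at the two points with $x=y=0$. These are of types $\frac1r(1,n,-n)$ and $\frac1{k-r}(1,n,-n)$, with orbifold coordinates given by $x$, $y$ and the equation of $E_r$. We have
\begin{equation}\label{eq:B3}
\disc(E_r,X')=\frac1n,\quad \nu(x)=1,\quad\nu(y)=n,\quad n^2B^3=\frac d{ab}-\frac k{r(k-r)}.
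\end{equation}

\begin{Prop}
Every extraction centered at $\msp$ is one of the $\varphi_r$.
\end{Prop}

\begin{proof}
Let $G$ be the exceptional divisor and $\alpha/n$ its discrepancy. We first show that $\alpha=1$. Take $H$ as in Theorem~\ref{thm:Kk}, with $x_3^N$ among its terms of lowest weight. The germs $H$ and $h$ have isomorphic Tjurina algebras, so they define isomorphic plane curve germs \cite{MY}. Thus $(H=0)$ has $k/n$ nonsingular branches, and any two have intersection number $n$.

If $n=1$ and $\alpha\ge2$, the tangent cone of $H$ is $x_3^N$, which is impossible. Let $n\ge2$. The order of $H(0,x_4)$ is the length of the fixed scheme of $\mbZ_n$ on the index one cover, which is $k/n$. So the branches are graphs $x_4=\phi_j(x_3)$. The sum of the $\phi_j$ is $\mbZ_n$-invariant and their differences have order $n$. Hence each $\phi_j$ has order at least $n$, and $N\ge k$. Now $\alpha N\le\wt x_4^{k/n}=k$ gives $\alpha=1$.

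Fix $r$ and suppose $G\ne E_r$. Then $\disc(G,Y_r)<1/n\le1$, so $G$ is a toric divisor over one of the two quotient points on $E_r$. It is therefore monomial in $x,y$ and one of $z',t'$, say $z'$. The canonical sheaf of the index one cover is generated by $dx\wedge dy\wedge dz'/z'$, so
\[
1/n=\ord_Gx+\ord_Gy-1.
\]
This forces $\ord_Gx=1/n$ and $\ord_Gy=1$. Then $\ord_Gh=k/n$, so $\ord_Gz'=s/n$ with $0<s<k$. Also $s\equiv a\pmod n$, since $z'/x^a$ is invariant. Hence $G=E_s$.
\end{proof}

\subsection{The $cD/3$ point}

\begin{Prop}\label{prop:cD}
For $i=61,62$, the weighted blowup $Y\to X'$ of Theorem~\ref{thm:link} is the only extraction centered at $\msp$.
\end{Prop}

\begin{proof}
Name the coordinates $x,\xi,\eta,\zeta$ so that their blowup weights, multiplied by $3$, are $1,4,5,6$. Then $F|_{w=1}$ has weighted order $12$ and contains $\xi^3$, $\eta^3$ and $\zeta^2$. So $\msp$ is of type $cD/3$, and by Theorem~\ref{thm:Kk} we need only consider divisors of discrepancy $1/3$.

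Along the exceptional divisor $E\subset\mbP(1,4,5,6)$, the variety $Y$ has index at most $2$ except at $\msp_\eta$. Because of the term $\eta^3$, that point is a quotient point of index $5$. A divisor $G\ne E$ over $\msp$ with $\disc(G,X')=1/3$ has $\disc(G,Y)<1/3$. So it is the unique divisor of discrepancy $1/5$ over $\msp_\eta$. In particular there is at most one such $G$.

For the weights $\frac13(1,4,2,3)$, the initial form of $F$ consists of $\zeta^2$, $\eta^3$ and multiples of $x\eta\zeta$ and $x^2\eta^2$. It is irreducible, so these weights define a divisor, and its discrepancy is $1/3$. This divisor is $G$. Comparing the two sets of weights gives $\ord_G\le\ord_E$ on $\mcO_{X',\msp}$. If $G$ were the exceptional divisor of an extraction $Y_0\to X'$, we would get $\ord_E(G)\ge1$. Then $\disc(E,Y_0)=\frac13-\frac13\ord_E(G)\le0$, although $Y_0$ is terminal.
\end{proof}

\section{Sarkisov links between $X$ and $X'$}\label{sec:links}

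For $i\in I_{cD/3}$, the point $\msp$ is settled by Theorem~\ref{thm:link} and Proposition~\ref{prop:cD}. Let $i\in I^*_{cA/n}$.

\begin{Prop}\label{prop:links}
\hfill
\begin{enumerate}
\item The extractions $\varphi_a$ and $\varphi_{a+n}$ are linked to $X$.
\item In a symmetric family, $\varphi_r$ for $F$ is $\varphi_{k-r}$ for $\tilde F$. The complete intersection $\tilde X$ attached to $\tilde F$ is isomorphic to $X$.
\end{enumerate}
\end{Prop}

\begin{proof}
By \eqref{eq:nf}, the two blowups in Theorem~\ref{thm:link} are $\varphi_{a+n}$ and $\varphi_a$. This proves (1).

In a symmetric family, the quadratic part of $F$ on $x=y=0$, $w=1$ is $t(z+\lambda t)$ with $\lambda\ne0$. There the substitution $t\mapsto-t-\theta$ has linear part $t\mapsto-t-z/\lambda$. It fixes $x,y$, hence $h$, and so it interchanges the two factors of $F-h$. This gives the first claim in (2).

If $b=a+2n$, then $\tilde F=F$. If $b=a+n$, then $a+n=k/2$, so $\varphi_{a+n}$ is linked to both $X$ and $\tilde X$. Hence $\tilde X\cong X$.
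\end{proof}

We may therefore assume that $r\ne a,a+n$, and that $r\le k/2$ in a symmetric family. The values of $r$ that remain are listed in Table~\ref{tab:cA}, with the sign of $B^3$ given by \eqref{eq:B3}.

\section{Birational involutions centered at quotient singular points}\label{sec:invq}

\begin{Lem}\label{lem:double}
Let $\varphi\colon Y\to X'$ be a maximal extraction centered at a point. Suppose that sections of $B,c_1B,c_2B,c_3B$ have no common zero and that the morphism $\pi\colon Y\to\mbP(1,c_1,c_2,c_3)$ they define has degree $2$, that is, $c_1c_2c_3B^3=2$. Then $\varphi$ is linked to $X'$.
\end{Lem}

\begin{proof}
A curve $C$ contracted by $\pi$ has $B\cdot C=0$. It is not contained in $E$, so $\varphi^*A\cdot C>0$ and $E\cdot C>0$. By \eqref{eq:max} it is a base curve of $\mcM_Y$. Thus $\pi$ contracts only finitely many curves, and its covering involution $\tau\colon Y\ratmap Y$ is an isomorphism in codimension one. The big divisor $\pi^*\pi_*E$ is supported on $E\cup\tau(E)$. Since $E$ is not big, $\tau(E)\ne E$. So $\varphi\circ\tau$ does not contract $E$.
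\end{proof}

\begin{Prop}\label{prop:QI}
A maximal extraction centered at a point $\msq$ in the column Q.I.\ of Table~\ref{tab:fam} is linked to $X'$.
\end{Prop}

\begin{proof}
Let $r$ be the index of $\msq$. Choose coordinates so that $\msq=\msp_\eta$ with $\deg\eta=r$. We may assume that $F$ is quadratic in $\eta$. This is automatic if $d\le3r$. The only other cases are the points of index $2$ in Nos.~$16$ and $22$. There $\eta=z$, the polynomial $F$ contains $z^2t$, and a translation of $t$ removes the terms divisible by $z^3$.

No coordinate has weight $d-r$, so by quasismoothness we may take the coefficient of $\eta^2$ as a coordinate $\xi$:
\[
F=\eta^2\xi+\eta F_{d-r}+F_d,
\]
where $F_j$ is a form of degree $j$ not involving $\eta$. The other three coordinates are orbifold coordinates at $\msq$. Their degrees include $1$ and add up to $r+1$, so each has $\nu$ equal to its degree. The equation then gives $\nu(\xi)\ge\deg\xi$. Hence the projection from $\msq$, which has degree $2$, is given on $Y$ by sections as in Lemma~\ref{lem:double}.
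\end{proof}

\begin{Prop}\label{prop:EI}
For No.~$18$, a maximal extraction centered at the quotient point $\msq$ of index $2$ is linked to $X'$.
\end{Prop}

\begin{proof}
Let $\xi=w-cy$ vanish at $\msq$, and let $\eta$ be the coefficient of $t^2$ in $F$. By generality $\eta(\msq)\ne0$, so $x,z,\xi,\eta,t$ are coordinates, of degrees $1,1,2,2,3$. Write
\[
F=\eta U+tF_5+F_8,\qquad F_j\in\mbC[x,z,\xi],\qquad U=t^2+\cdots.
\]
We have $\nu(x)=\nu(z)=\nu(t)=1$. As $F$ contains $\eta^3\xi$ and $\eta t^2$, we get $\nu(\xi)=2$, and the initial form of $\xi$ contains $t^2$. The equation gives $\nu(U)\ge6$.

The sections $x,z,\xi,U$ of $B,B,2B,6B$ have no common zero on $E$, and on $X'$ their only common zero is $\msq$. Since $B^3=\frac23-\frac12=\frac16$, Lemma~\ref{lem:double} applies.
\end{proof}

\section{Birational involutions centered at $cA/n$ points}\label{sec:invcA}

For a family in Table~\ref{tab:cA}, let $C_0$ be the curve $x=y=0$ on $X'$. It is irreducible by Bertini's theorem applied to the listed monomials. On $Y=Y_r$, the sections $x$ of $B$ and $y$ of $nB$ have only two common zeros on $E_r$. So they cut out the proper transform $C$ of $C_0$, and $B\cdot C=nB^3$.

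\begin{Prop}\label{prop:invcA}
Let $\varphi_r$ be an extraction in Table~\ref{tab:cA} with $B^3>0$. If it is maximal, then it is linked to $X'$.
\end{Prop}

\begin{proof}
The listed equations show that $C_0\subset\mbP(a,b,n)$ is quasismooth outside $\msp$. With the description of $Y_r$ in Section~\ref{sec:extr}, this shows that $x,y$ are part of a system of orbifold coordinates at every point of $C$. The arithmetic genus of $C_0$ is $h^0(\mbP(a,b,n),\mcO(n))=1$, and $C_0$ has two branches at $\msp$. Hence $C\cong\mbP^1$. The indices of $Y$ along $C$ are $r$, $k-r$ and the indices of the quotient points on $C_0$. Those greater than $1$ are listed in the table.

Since $B\cdot C>0$ and $B^3>0$, the divisor $B$ is nef and big. Kawamata--Viehweg vanishing and Serre duality give
\[
H^1(Y,mB)=H^2(Y,mB)=0\qquad\text{for all } m\in\mbZ.
\]
Taking invariants of the Koszul complex of $x,y$ in orbifold charts, we obtain an exact sequence
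\[
\begin{split}
0\to\mcO_Y((m-n-1)B)&\to\mcO_Y((m-1)B)\oplus\mcO_Y((m-n)B)\\
&\to\mcO_Y(mB)\to\mcO_C(\lfloor mB|_C\rfloor)\to0.
\end{split}
\]
Therefore every section of $\mcO_C(\lfloor mB|_C\rfloor)$ lifts to $Y$.

Suppose that $m>0$ and that $mB$ is Cartier along $C\setminus\{\msq\}$ for some point $\msq\in C$. Then $\lfloor mB|_C\rfloor$ has degree $\lfloor mB\cdot C\rfloor\ge0$. As $C\cong\mbP^1$, it follows that $mB$ has a section with no zero on $C\setminus\{\msq\}$.

Take $c,c'$ from the table. The number $c$ is divisible by all the indices except the largest. The number $c'$ is divisible by the largest index and by all but at most one of the others. So we can apply the last paragraph to $m=c$ and $m=c'$ with two different points $\msq$. This gives sections of $cB$ and $c'B$ which, together with $x$ and $y$, have no common zero. In each case $ncc'B^3=2$, and Lemma~\ref{lem:double} applies.
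\end{proof}

For No.~$33$ this produces a morphism of degree $2$ onto $\mbP(1,1,6,14)$, as anticipated in a remark in \cite[Section 6]{O3}.

\section{Exclusion of nonsingular points}\label{sec:nspt}

\begin{Prop}\label{prop:nspt}
A nonsingular point $\msq\in X'$ is not a maximal center.
\end{Prop}

\begin{proof}
Suppose that some forms of degree at most $l$ vanish at $\msq$ and have finitely many common zeros on $X'$. Then $\mult_\msq Z\le l\deg Z$ for every curve $Z$. By Theorem~\ref{thm:Co}(1), it suffices to achieve $lA^3\le4$.

For $i\ne61$ we can take $l=nb$. Indeed, if $x,y,w$ vanish at $\msq$, these three forms serve, because $g(0,0,z,t)\ne0$. Otherwise one of them, say $\xi$, is nonzero at $\msq$. For each other coordinate $\eta$ we then take the form $\eta^j-\lambda\xi^{j'}$ of degree $\operatorname{lcm}(\deg\xi,\deg\eta)$ that vanishes at $\msq$. We have $nbA^3=d/(na)\le4$ unless $i=6,9,28$.

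For $i=9,28,61$, the polynomial $F$ contains $t^2,t^2,z^3$ respectively, so the projection omitting that coordinate is finite. The other weights divide $l=1,2,6$ respectively, and $lA^3\le4$.

Let $i=6$. The linear forms vanishing at $\msq$ cut out a line $L\cong\mbP(1,2)$ through $\msp_t$. If $L\not\subset X'$, take $l=1$. Assume $L\subset X'$. Then $\msp\notin L$, because $F$ contains $wt^2$. Write $F=\sum_{j=1}^3\ell_jG_j$, where the linear forms $\ell_j$ define $L$. The $G_j$ define a morphism $L\to\mbP^2$, which is not surjective. So a general $S\in|A|$ containing $L$ is quasismooth. It is a K3 surface with one $A_1$ point on $L$, and on $S$ we have
\[
A^2=\tfrac52,\qquad A\cdot L=\tfrac12,\qquad L^2=-\tfrac32.
\]
Suppose that $\msq$ is a maximal center for $\mcM\sim_\mbQ\mu A$. Write $\frac1\mu\mcM|_S=\gamma L+\frac1\mu\mcL$ with $\mcL$ movable. Then
\[
0\le\mcL^2/\mu^2=\tfrac12(1-\gamma)(5+3\gamma).
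\]
Hence $\gamma\le1$ and $\mcL^2\le4(1-\gamma)\mu^2$, contrary to Theorem~\ref{thm:Co}.
\end{proof}

\section{Exclusion of extractions centered at singular points}\label{sec:exclsing}

\begin{Lem}\label{lem:excl}
Let $\varphi\colon Y\to X'$ be an extraction centered at a point. Let $h_1,h_2$ be forms such that the proper transforms $S_1,S_2$ of their divisors meet in an irreducible curve $C$. Put $\lambda_j=\nu(h_j)/\deg h_j$. If
\[
\lambda_2\le1\le\lambda_1\qquad\text{and}\qquad A^3\le\lambda_1\lambda_2\kappa,
\]
then $\varphi$ is not maximal.
\end{Lem}

\begin{proof}
Put $D_s=\varphi^*A-s\disc(E,X')E$. Then $S_j$ is a positive multiple of $D_{\lambda_j}$, and $D_sD_{s'}D_{s''}=A^3-ss's''\kappa$. Let $\lambda=A^3/(\lambda_1\kappa)$, so that $0<\lambda\le\lambda_2\le\lambda_1$.

The class $D_\lambda$ is positive on curves in $E$. It is nonnegative on $C$, since $D_\lambda D_{\lambda_1}D_{\lambda_2}=(1-\lambda_2)A^3$. Any other curve lies outside $E$ and some $S_j$, and $D_\lambda-D_{\lambda_j}$ is a nonnegative multiple of $E$. So $D_\lambda$ is nef.

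If $\varphi$ were maximal, $\mcM_Y$ would be a positive multiple of $D_m$ with $m>1$. Then $D_\lambda D_{\lambda_1}D_m=(1-m)A^3<0$, although $S_1\cdot\mcM_Y$ is effective.
\end{proof}

\begin{Prop}\label{prop:exclsing}
The extractions in Table~\ref{tab:cA} with $B^3<0$ are not maximal, and the points in Table~\ref{tab:excl} are not maximal centers.
\end{Prop}

\begin{proof}
For Table~\ref{tab:cA}, apply Lemma~\ref{lem:excl} to $x,y$. Here $\lambda_1=\lambda_2=1$ and $C$ is the curve of Section~\ref{sec:invcA}.

For Table~\ref{tab:excl}, use the listed forms. At a starred point, $w'$ is the form $w-cy$ vanishing at the point. For No.~$33$, it is the coefficient of $z^3$ in $F$. Every other listed form is an orbifold coordinate, so its value of $\nu$ is given by Theorem~\ref{thm:Km}. Solving $F=0$ locally for $w'$ gives the listed $\nu(w')$. The initial form of $w'$ contains $zt$ at a starred point and $t^2$ for No.~$33$, so it is not divisible by $x$. Hence $S_1\cap S_2\cap E$ is finite in all cases.

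The curve $h_1=h_2=0$ on $X'$ is defined by a general combination of the listed monomials, so it is irreducible by Bertini's theorem. The inequalities are read off from the table.
\end{proof}

\section{Exclusion of curves}\label{sec:curves}

Throughout this section we suppose that a curve $\Gamma\subset X'$ is a maximal center for $\mcM\sim_\mbQ\mu A$. Then $\mult_\Gamma\mcM>\mu$, and intersecting two members of $\mcM$ gives $\deg\Gamma<A^3$. By Theorem~\ref{thm:Km}, $\Gamma$ contains no quotient point. So $n\deg\Gamma\in\mbZ$, and $\deg\Gamma\in\mbZ$ if $\msp\notin\Gamma$. In particular $nA^3>1$, which leaves
\[
i\in\{6,7,9,10,16,18,21\}.
\]

\subsection{Two estimates}

We use adjunction in the following form. Let $\Gamma\cong\mbP^1$ lie on a normal surface $S\in|cA|$ which is nonsingular along $\Gamma\setminus\{\msp\}$. If $\msp\in\Gamma$, assume that $S$ has an $A_{l-1}$ point there. Then
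\begin{equation}\label{eq:adj}
\Gamma^2=-2-(c-1)\deg\Gamma+\varepsilon,
\end{equation}
where $\varepsilon=0$ if $\msp\notin\Gamma$. If $\msp\in\Gamma$, the proper transform of $\Gamma$ on the minimal resolution meets the $j$-th exceptional curve for some $j\le l/2$, and
\begin{equation}\label{eq:eps}
\varepsilon=j(l-j)/l\le\min\{j,\,l/4\}.
\end{equation}
The normal form $s_1s_2=s_3^l$ shows that $j$ is the vanishing order at $\msp$, along $\Gamma$, of the gradient of a local equation of $S$ in $\mbC^3$.

\begin{Lem}\label{lem:test}
Let $i\in\{6,7,9,10,16\}$, and suppose that the linear forms embed $\Gamma$ as a line or a conic. Then $\msp\in\Gamma$. Moreover, the vanishing order $\delta$ at $\msp$ of the gradient of $F$ along $\Gamma$ satisfies $\delta>2$ for $i=10,16$, and $\delta>3$ if $\Gamma$ is a conic.
\end{Lem}

\begin{proof}
Let $c$ be the largest weight. On $\Gamma$ every coordinate is a polynomial in the linear forms. So forms of degree $c$ generate the ideal sheaf of $\Gamma$ wherever some linear form is nonzero. The linear forms have finitely many common zeros on $X'$, none of them on $\Gamma$.

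Let $H\supset\Gamma$ be a general hypersurface of degree $c$, and let $S=H\cap X'$. Then $S$ is normal. It is nonsingular along $\Gamma\setminus\{\msp\}$, since a general section of a globally generated rank $2$ bundle on a curve has no zero.

If $\msp\in\Gamma$, then $n=1$ and $T_\msp H$ is a general hyperplane containing $T_\msp\Gamma$. The quadratic form $z't'$ still has rank $2$ on it, so $S$ has a point of type $A$ at $\msp$. Also, $dH(\msp)$ is not proportional to the leading coefficient of $dF$ along $\Gamma$, so $j=\delta$. Thus $\varepsilon\le\delta$.

The fixed part of $\frac1\mu\mcM|_S$ is $\gamma\Gamma$ with $\gamma>1$. Hence
\[
0\le(A|_S-\gamma\Gamma)^2=cA^3-2\gamma\deg\Gamma+\gamma^2\Gamma^2.
\]
Since $2\deg\Gamma-cA^3<0$, this forces $\Gamma^2>2\deg\Gamma-cA^3$. By \eqref{eq:adj},
\[
\varepsilon>2+(c+1)\deg\Gamma-cA^3.
\]
For a line and $i=6,7,9,10,16$, the right-hand side is $0,2,0,2,\frac52$. A conic occurs only for $i=6$, and gives $3$.
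\end{proof}

\begin{Lem}\label{lem:plane}
Let $h_1,h_2$ be forms of degrees $1,c$ that are part of a coordinate system. Suppose that they cut out on $X'$ the cycle $\Gamma+\Delta$, where $\Delta\ne\Gamma$ is irreducible and reduced. Let $S=(h_2+Ph_1=0)\cap X'$ for a general form $P$ of degree $c-1$. Then $S$ is normal, and it is nonsingular wherever $X'$ is nonsingular and some linear form is nonzero. On $S$ we have $\Gamma\cdot\Delta<\deg\Delta$.
\end{Lem}

\begin{proof}
Nonsingularity holds outside $\Gamma\cup\Delta$ by Bertini's theorem, and it is clear where $\Gamma+\Delta$ is nonsingular. At each of the finitely many other points in question, a general combination of $dh_1,dh_2$ is not proportional to $dF$. So $S$ has isolated singularities, and it is normal because it is Cohen--Macaulay.

On $S$ we have $A\sim\Gamma+\Delta$, and $A-\gamma\Gamma$ is effective for some $\gamma>1$. Therefore $\gamma\Delta\sim_\mbQ(\gamma-1)A+(A-\gamma\Gamma)$ is big. As $\Delta$ is irreducible, $0<\Delta^2=\deg\Delta-\Gamma\cdot\Delta$.
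\end{proof}

\subsection{Fibers of the projection from $\msp$}

A \emph{ray} is a curve on $X'$ contracted by the projection to $\mbP(1_x,n_y,a_z,b_t)$. Rays correspond to the points $\mso$ at which $zt=f=g=0$.

\begin{Lem}\label{lem:ray}
The curve $\Gamma$ is not a ray.
\end{Lem}

\begin{proof}
Suppose that $\Gamma$ is the ray over $\mso$. In our seven families each of $n,a,b$ divides $k$ or $d$. So general $f,g$ have no common zero on the curves $x=z=0$ and $x=t=0$, and we may set $x(\mso)=1$.

For each of the planes $z=0$ and $t=0$, consider the triples $(f,g,\mso)$ with $\mso$ in that plane, $x(\mso)=1$ and $f(\mso)=g(\mso)=0$. They form an irreducible variety of the same dimension as the space of pairs $(f,g)$. So a proper closed subset of it does not dominate that space. We may therefore assume that $\mso$ is general in its plane and that $f,g$ are general among the forms vanishing at $\mso$.

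Let $\xi=y$ for $i=7,21$ and $\xi=t$ otherwise, and put $m=\deg\xi$. The other two of $y,z,t$ have degrees $1$ and $c\le2$. Subtracting from them multiples of $x$ and $x^c$, we obtain forms $h_1,h_2$ vanishing at $\mso$. On the plane $h_1=h_2=0$,
\[
F=(\xi-\xi(\mso)x^m)\,G,\qquad G=w^2G_0+wG_1+G_2.
\]
Here $G_1,G_2$ are general forms in $x,\xi$ of degrees $k-m,d-m$, and $G_0$ is zero or a general multiple of $x^a$. Since $m$ divides $k$ or $d$, and $d\ge2m$, Bertini's theorem shows that $G$ is irreducible. So Lemma~\ref{lem:plane} applies with $\Delta=(G=0)$, and
\[
\Gamma\cdot\Delta<\deg\Delta=\frac{d-m}{mn}.
\]

If $n\ge2$, then $\deg\Delta\le1$. But $G_1(\mso)\ne0$, so $G$ has a zero on $\Gamma\setminus\{\msp\}$, where $S$ is nonsingular. Thus $\Gamma\cdot\Delta\ge1$, a contradiction.

If $n=1$, then $m=b$ and $c=a$, and we take $h_1=y-y(\mso)x$. By generality $f(1,y(\mso),0,0)\ne0$. So by \eqref{eq:nf} the surface $w^{c-1}h_1=0$ on $X'$ has an $A_{k-1}$ point at $\msp$. The general member $S$ of the same linear system then has an $A_{l-1}$ point with $l\le k$. By \eqref{eq:adj} and \eqref{eq:eps},
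\[
\Gamma\cdot\Delta=1-\Gamma^2\ge a+2-k/4.
\]
For $i=6,9,10,16$ this bound is $2,\frac74,\frac{11}4,\frac52$, while $\deg\Delta$ is $\frac32,1,2,\frac43$. This is again a contradiction.
\end{proof}

\subsection{Conclusion}

\begin{Prop}\label{prop:curves}
No curve on $X'$ is a maximal center.
\end{Prop}

\begin{proof}
If $\msp\in\Gamma$ and $c\deg\Gamma\le1$, then any two forms of degree $c$ vanishing at $\msp$ are linearly dependent on $\Gamma$. Indeed, a combination that also vanishes at a general point of $\Gamma$ must contain $\Gamma$. We use this in the first two cases.

\emph{Case 1: $a=1$, $\msp\in\Gamma$ and $\deg\Gamma=1/n$.}
Some linear form $s\in\mbC[x,y,z,t]$ is nonzero on $\Gamma$. This is because the common zero set of such forms on $X'$ is finite for $i=6,7,9$, and is an irreducible curve through a quotient point for $i=18,21$. Hence each of $x,y,z,t$ that has degree at most $n$ restricts to a multiple of a power of $s$. For $i=7,21$ this says that $\Gamma$ is a ray.

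For $i=6,9,18$ it says that $\Gamma$ lies in a plane $\mbP(1_s,n_w,b_t)$. There it has an equation of degree $b$. As $\msp_t\notin\Gamma$, this equation is $t=\phi(s,w)$, and \eqref{eq:sym} gives
\[
P_2\,\phi(\phi+\theta)+P_1\phi+P_0=0.
\]
If both $\phi$ and $\phi+\theta$ involved $w$, the first term would have larger degree in $w$ than the others. So one of them does not involve $w$, and $\Gamma$ is a ray for $F$ or for $\tilde F$. In all five families this contradicts Lemma~\ref{lem:ray}.

\emph{Case 2: $i=7$, $\msp\in\Gamma$ and $\deg\Gamma=1$.}
The forms $x,z,t$ are pairwise dependent on $\Gamma$. So $\Gamma$ is a conic in a plane $\mbP(1,2,2)\cong\mbP^2$ cut out by two linear forms. This plane contains the line $x=z=t=0$, which meets $X'$ only at $\msp$ and the quotient point $\msq$. The curve $\Delta$ residual to $\Gamma$ is a line, of degree $\frac12$. It passes through $\msq$, and hence not through $\msp$. So $\Delta$ meets $\Gamma$ at a nonsingular point of $X'$. Then $\Gamma\cdot\Delta\ge1$, contrary to Lemma~\ref{lem:plane}.

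In the remaining cases $i\in\{6,7,9,10,16\}$, and $n=1$ or $\msp\notin\Gamma$. The linear forms then have no common zero on $\Gamma$. They embed $\Gamma$ as a line or a conic, or else $i=6$ and they map $\Gamma$ two-to-one onto a line.

\emph{Case 3: $i=6$ and $\Gamma$ is a double cover of a line.}
Then $\Gamma$ lies in a plane $\mbP(1,1,2)$ cut out by two linear forms. This plane is not contained in $X'$, since by generality the coefficients of $F$ as a polynomial in $t$ have finitely many common zeros in $\mbP^3$. The residual curve $\Delta$ has degree $\frac12$, so it is a line through $\msp_t$. It misses $\msp$, because $F$ contains $wt^2$. We get a contradiction as in Case~2.

\emph{Case 4: $\Gamma$ is a line or a conic.}
By Lemma~\ref{lem:test}, $\msp\in\Gamma$, so $n=1$. Lines for $i=6,9$ fall under Case~1. By \eqref{eq:nf}, $\delta$ is the least of the orders of $z',t',\partial h/\partial x,\partial h/\partial y$ along $\Gamma$.

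If $\Gamma$ is a conic, then $k=4$ and $\delta>3$. As $\Gamma$ is nonsingular, $x$ or $y$ has order $1$. Since $h_4$ has no multiple factor, one of the derivatives of $h$ has order $3$. This is a contradiction.

If $\Gamma$ is a line and $i=10,16$, then $\delta\ge3$. As $a+n=3$, it follows from \eqref{eq:nf} that $z$ and $t$ vanish to order at least $3$ at $\msp$ along $\Gamma$. On $\Gamma$ they are forms of degree at most $3$ in $w$ and a linear form $s$ vanishing at $\msp$. So they do not involve $w$. Thus $\Gamma$ is a ray, contrary to Lemma~\ref{lem:ray}.
\end{proof}

This completes the proof of Theorem~\ref{thm:X'}.

\section{The tables}

In Table~\ref{tab:fam} each quotient point of $X'$ is recorded by its index. A star marks a point on the line $x=z=t=0$; the other points lie on $x=y=w=0$. For No.~$62$, the triple $(n,a,b)$ only describes the ambient space of $X'$. Every point in the last column appears in Table~\ref{tab:excl}, except the point of No.~$18$, which is treated in Proposition~\ref{prop:EI}.

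\begin{table}[ht]
\caption{The families and their quotient points}\label{tab:fam}
\begin{tabular}{ccccc}
\hline
No. & $(n,a,b)$ & $A^3$ & Q.I. & Other points\\
\hline
6 & $(1,1,2)$ & $5/2$ & $2$ & \\
7 & $(2,1,1)$ & $3/2$ & $2^*$ & \\
9 & $(1,1,3)$ & $2$ & & \\
10 & $(1,2,2)$ & $3/2$ & $2,2,2$ & \\
16 & $(1,2,3)$ & $7/6$ & $2,3$ & \\
18 & $(2,1,3)$ & $2/3$ & $3$ & $2^*$\\
21 & $(3,1,2)$ & $1/2$ & $3^*$ & $2$\\
22 & $(1,2,4)$ & $1$ & $2,2$ & \\
26 & $(1,3,4)$ & $3/4$ & $4$ & \\
28 & $(2,1,5)$ & $1/2$ & & $2^*$\\
33 & $(1,3,5)$ & $2/3$ & & $3$\\
36 & $(4,1,3)$ & $1/4$ & $4^*$ & \\
38 & $(3,2,4)$ & $1/6$ & & $2,2,2,3^*$\\
44 & $(2,3,5)$ & $1/5$ & $5$ & $2^*$\\
48 & $(1,4,6)$ & $1/2$ & & $2$\\
52 & $(5,2,3)$ & $1/10$ & $5^*$ & $2$\\
57 & $(2,3,7)$ & $1/6$ & & $2^*,3$\\
63 & $(3,4,5)$ & $1/12$ & & $3^*,4$\\
\hline
61 & & $1/6$ & $6$ & \\
62 & $(3,4,5)$ & $1/12$ & & $3^*,3^*,3^*,4$\\
\hline
\end{tabular}
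\end{table}

\begin{table}[ht]
\small
\caption{The values of $r$ left by Proposition~\ref{prop:links}. The equation of $C_0$ consists of $w^2zt$ and the listed monomials.}\label{tab:cA}
\begin{tabular}{clc|cccc}
\hline
No. & Monomials & $r$ $(B^3<0)$ & $r$ $(B^3>0)$ & $B^3$ & Indices & $c,c'$\\
\hline
10 & $z^3,z^2t,zt^2,t^3$ & & $1,4$ & $1/4$ & $2,2,2,4$ & $2,4$\\
16 & $wz^3,wt^2,z^2t$ & $1$ & & & & \\
22 & $z^4,z^2t,t^2$ & $1$ & & & & \\
26 & $wt^2,z^3$ & $1$ & $2$ & $1/12$ & $2,4,6$ & $4,6$\\
33 & $wz^3,t^2$ & $1$ & $2$ & $1/42$ & $2,3,7$ & $6,14$\\
38 & $z^6,z^4t,z^2t^2,t^3$ & & $8$ & $1/24$ & $2,2,2,8$ & $2,8$\\
44 & $wt^2,z^4$ & $1$ & & & & \\
48 & $z^3,t^2$ & $1,2$ & $3$ & $1/24$ & $2,3,8$ & $6,8$\\
57 & $wz^4,t^2$ & $1$ & & & & \\
63 & $wz^3,t^3$ & $1$ & $10$ & $1/60$ & $2,4,10$ & $4,10$\\
\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\small
\caption{The excluded quotient points}\label{tab:excl}
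\begin{tabular}{cccccl}
\hline
No. & Index & $h_1,h_2$ & $\nu$ & $\lambda_1\lambda_2\kappa$ & Monomials on $h_1=h_2=0$\\
\hline
21 & $2$ & $x,z$ & $1,1$ & $1/2$ & $wy^2,wt^3,y^3,yt^3$\\
28 & $2^*$ & $x,z$ & $1,1$ & $1/2$ & $wy^4,y^5,t^2$\\
33 & $3$ & $w',x$ & $4,1$ & $2/3$ & $t^2,y^2zt,y^5t,y^4z^2,y^7z,y^{10}$\\
38 & $2$ & $x,y$ & $1,1$ & $1/6$ & $w^2zt,z^6,z^4t,z^2t^2,t^3$\\
38 & $3^*$ & $x,z$ & $1,2$ & $1/6$ & $wy^3,y^4,t^3$\\
44 & $2^*$ & $x,w'$ & $1,2$ & $1/2$ & $yt^2,y^2zt,y^3z^2,z^4$\\
48 & $2$ & $x,y$ & $1,1$ & $1/2$ & $w^2zt,z^3,t^2$\\
52 & $2$ & $x,y$ & $1,1$ & $1/10$ & $w^2zt,wz^5,wz^2t^2,z^6t,z^3t^3,t^5$\\
57 & $2^*$ & $x,z$ & $1,1$ & $1/6$ & $wy^6,y^7,t^2$\\
57 & $3$ & $x,y$ & $1,2$ & $1/6$ & $w^2zt,wz^4,t^2$\\
62, 63 & $3^*$ & $x,w'$ & $1,3$ & $1/6$ & $y^2zt,yz^3,t^3$\\
62, 63 & $4$ & $x,y$ & $1,3$ & $1/12$ & $wz^3,t^3$, and $w^2zt$ for No.~$63$\\
\hline
\end{tabular}
\end{table}

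\clearpage

\begin{thebibliography}{99}

\bibitem{CP} I.~Cheltsov and J.~Park, \emph{Birationally rigid Fano threefold hypersurfaces}, Mem. Amer. Math. Soc. \textbf{246} (2017); arXiv:1309.0903.

\bibitem{C1} A.~Corti, \emph{Factoring birational maps of threefolds after Sarkisov}, J. Algebraic Geom. \textbf{4} (1995), 223--254.

\bibitem{C2} A.~Corti, \emph{Singularities of linear systems and $3$-fold birational geometry}, in: Explicit birational geometry of $3$-folds, London Math. Soc. Lecture Note Ser. \textbf{281}, Cambridge Univ. Press, 2000.

\bibitem{CM} A.~Corti and M.~Mella, \emph{Birational geometry of terminal quartic $3$-folds, I}, Amer. J. Math. \textbf{126} (2004), 739--761.

\bibitem{CPR} A.~Corti, A.~Pukhlikov and M.~Reid, \emph{Fano $3$-fold hypersurfaces}, in the same volume as \cite{C2}.

\bibitem{GO} T.~Duarte Guerreiro and T.~Okada, \emph{A survey on birational rigidity of threefold weighted complete intersections}, arXiv:2508.13025.

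\bibitem{Ha} T.~Hayakawa, \emph{Blowing ups of $3$-dimensional terminal singularities}, Publ. Res. Inst. Math. Sci. \textbf{35} (1999), 515--570.

\bibitem{IF} A.~R.~Iano-Fletcher, \emph{Working with weighted complete intersections}, in the same volume as \cite{C2}.

\bibitem{K1} M.~Kawakita, \emph{General elephants of three-fold divisorial contractions}, J. Amer. Math. Soc. \textbf{16} (2003), 331--362.

\bibitem{K2} M.~Kawakita, \emph{Three-fold divisorial contractions to singularities of higher indices}, Duke Math. J. \textbf{130} (2005), 57--126. Numbering as in arXiv:math/0306065.

\bibitem{Km} Y.~Kawamata, \emph{Divisorial contractions to $3$-dimensional terminal quotient singularities}, in: Higher-dimensional complex varieties (Trento, 1994), de Gruyter, 1996, 241--246.

\bibitem{MY} J.~Mather and S.~S.-T.~Yau, \emph{Classification of isolated hypersurface singularities by their moduli algebras}, Invent. Math. \textbf{69} (1982), 243--251.

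\bibitem{O1} T.~Okada, \emph{Birational Mori fiber structures of $\mbQ$-Fano $3$-fold weighted complete intersections}, Proc. London Math. Soc. \textbf{109} (2014), 1549--1600; arXiv:1310.5315. Numbering as cited in \cite{O3}.

\bibitem{O2} T.~Okada, \emph{Birational Mori fiber structures of $\mbQ$-Fano $3$-fold weighted complete intersections, II}, arXiv:1310.5320.

\bibitem{O3} T.~Okada, \emph{Birational Mori fiber structures of $\mbQ$-Fano $3$-fold weighted complete intersections, III}, arXiv:1409.1506.

\end{thebibliography}

\end{document}
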